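\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}
\newcommand\rS{\mathrm S}
\newcommand\rI{\mathrm I}
\newcommand\rR{\mathrm R}
\newcommand\E{\mathbb E}
\renewcommand\P{\mathbb P}
\newcommand\R{\mathbb R}
\newcommand\cL{\mathcal L}
\newcommand\cE{\mathcal E}
\newcommand\cQ{\mathcal Q}
\newcommand\Rz{\mathfrak R_0}
\newcommand\eps{\varepsilon}
\newcommand\op{o_{\mathrm p}}
\newcommand\pto{\overset{\mathrm p}{\longrightarrow}}

\title[SIR epidemic with given degrees: a short proof]
{A short proof of the law of large numbers for the SIR epidemic on a random graph with given degrees}
\author{Claude}
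\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Janson, Luczak and Windridge proved a law of large numbers for the Markovian
susceptible-infective-recovered (SIR) epidemic on a random graph with prescribed
degrees: if a large outbreak occurs, then its whole course is asymptotically
deterministic, up to a shift of time. We give a short, self-contained proof of
their theorem, both for the configuration multigraph and for the uniform simple graph.

The proof runs in real time and treats the two graphs together. It rests on a
switching inequality, a pathwise bound for a linear equation, and an explicit
supermartingale.

As a by-product, the second moment assumption for the simple graph is replaced by a
weaker condition, which holds whenever the degrees are uniformly integrable.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

In the Markovian SIR epidemic on a graph, a disease passes along each edge from an
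infective vertex to a susceptible one at rate $\beta>0$, and each infective vertex
becomes permanently immune at rate $\rho\ge0$. When the graph is large and is drawn at
random with prescribed degrees, the course of an outbreak is governed by a single
ordinary differential equation.

The limiting equations were found heuristically by Volz \cite{Volz} and reduced to this
form by Miller \cite{Miller}. Decreusefond, Dhersin, Moyal and Tran \cite{DDMT} proved
them under a fifth moment condition, with a positive fraction of the population infective
at the start. Bohman and Picollelli \cite{BP} and Barbour and Reinert \cite{BR} treated
epidemics that start from one individual, for bounded degrees.

The general theorem is due to Janson, Luczak and Windridge \cite{JLW}. It allows any
number of initial infectives and gives convergence uniformly over all times. For the
configuration multigraph it needs little more than convergence of the initial data; for
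the simple graph it also assumes a bounded second moment of the degrees. Their proof
changes time, derives a fluid limit, inverts the time change, and handles the infective
vertices by a compactness argument. The start of the epidemic is compared with a random
walk. To show that a large outbreak has probability bounded away from zero on the simple
graph, they use a Galton--Watson coupling, the method of moments, and the results of
\cite{J1,J2} on loops and multiple edges.

Other proofs have since been given for epidemics in which a positive fraction of the
vertices, chosen at random, is initially infective. Jacobsen, Burch, Tien and Rempa{\l}a
\cite{JBTR} consider multilayer networks on bounded time intervals, and Cocomello and
Ramanan \cite{CR} use local convergence and allow time-dependent rates. Both assume at
least a finite second moment. We know of no second proof of the full theorem of \cite{JLW}.

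\textbf{Our contribution.}
We prove the main results of \cite{JLW} (Theorems 2.6, 2.7, 2.9 and 2.10 there) using
only Dynkin's formula, Doob's inequality and optional stopping. There are three steps.
\begin{enumerate}
\item One switching shows that, in the simple graph too, the partner of a half-edge is
almost uniform given the past. The two graphs can then be treated at once, and no
transfer from one to the other is needed.
\item Three kinds of counts decay at integer multiples of the infection pressure. An
elementary pathwise bound turns this into a law of large numbers on the whole time
axis. The same bound gives the numbers of infective and recovered vertices. There is no
time change of the process and no compactness argument.
\item If the infective vertices $v$ have $k_v$ unpaired half-edges, then, for a small
$\gamma>0$, the product $\prod_v(1+\gamma k_v)^{-1}$ is a supermartingale early in a
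supercritical epidemic. This replaces the random walk and the branching process.
\end{enumerate}
None of these steps uses a second moment. We therefore obtain the theorem for simple
graphs under a weaker condition, as suspected in \cite[Remark 2.5]{JLW}. We do not
revisit the supplementary results of \cite[Section 5]{JLW}, on the exact limiting
probability of a large outbreak and the tightness of small outbreaks.

Several ingredients are borrowed. The half-edge process, the limit functions and their
analysis by concavity and separation of variables follow \cite{JLW}. Cumulative infection
pressure goes back to Sellke \cite{Sellke}. Our process $\Theta$ is essentially $e^{-\tau}$
for the changed time $\tau$ of \cite{JLW}, and a similar process appears in \cite{JBTR}.
The quantity $W$ in Section~\ref{s:pressure} is a stochastic counterpart of Miller's
observation \cite{Miller} that recovery and transmission remove infective edges at
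proportional rates. The switching is of the kind introduced by McKay \cite{McKay}:
Lemma~\ref{l:switch} comes from a half-edge form of the upper bound in Gao and Ohapkin
\cite[Theorem 1]{GO}, and our condition (G0) is theirs. Products over individuals are the
usual test functions for branching processes.

\smallskip
Section~\ref{s:model} describes the model and states the theorems.
Section~\ref{s:pressure} expresses the state of the epidemic through the cumulative
pressure, and Section~\ref{s:proofs} deduces the theorems. Section~\ref{s:example} shows
that the simple graph does need some extra assumption. The notation is collected in
Appendix~\ref{a:notation}.

\section{Model, notation, assumptions and results}\label{s:model}

Attach $d_i$ half-edges to vertex $i$, for $1\le i\le n$, where $\sum_i d_i$ is even.
Every perfect matching of the half-edges defines a multigraph. We write $G^*$ for the
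result when the matching is uniformly random. We write $G$ when it is uniform among the
matchings that create no loops or multiple edges, assuming that there are any. Each
simple graph with these degrees arises from $\prod_i d_i!$ matchings, so $G$ is uniform
among such graphs.

Every vertex has a deterministic initial type: susceptible, infective or recovered. Let
$n_\rS,n_\rI,n_\rR$ count the vertices of each type, and let
$n_{\rS,k},n_{\rI,k},n_{\rR,k}$ count those of degree $k$. Limits are taken as
$n\to\infty$, possibly along a subsequence, with $\beta$ and $\rho$ fixed. We write
$Y=\op(n)$ if $Y/n\pto0$. A process converges uniformly on a set if its largest deviation
from the limit on that set tends to $0$ in probability.

The following assumptions, taken from \cite{JLW}, are in force throughout.
\begin{enumerate}
\item[(D1)] $n_\rS/n\to\alpha_\rS>0$, \ $n_\rI/n\to\alpha_\rI$ and $n_\rR/n\to\alpha_\rR$.
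\item[(D2)] $n_{\rS,k}/n_\rS\to p_k$ for every $k\ge0$, where $(p_k)$ is a probability
distribution with mean $\lambda\in(0,\infty)$.
\item[(D3)] $\sum_k kn_{\rS,k}/n_\rS\to\lambda$.
\item[(D4)] $\sum_k kn_{\rI,k}/n\to\mu_\rI$ and $\sum_k kn_{\rR,k}/n\to\mu_\rR$, both finite.
We put $\mu_\rS:=\alpha_\rS\lambda$ and $\mu:=\mu_\rS+\mu_\rI+\mu_\rR$.
\item[(D5)] The largest degree of an initially infective vertex is $o(n)$.
\item[(D6)] At least one of $p_1$, $\rho$ and $\mu_\rR$ is positive.
\end{enumerate}

\begin{remark}\label{r:UI}
By (D1)--(D3), $\sum_{k>K}kn_{\rS,k}/n\to\alpha_\rS\sum_{k>K}kp_k$ for every $K$, and
this limit is small when $K$ is large. The largest degree of a susceptible vertex is at
most $K+\sum_{k>K}kn_{\rS,k}$, and is therefore $o(n)$.
\end{remark}

Let $\Delta:=\max_i d_i$, and let $J$ be the sum of the $\Delta+1$ largest degrees.
Whenever we consider $G$, we assume the first of the following conditions; \cite{JLW}
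assumes the second.
\begin{enumerate}
\item[(G0)] $J=o(n)$.
\item[(G1)] $\sum_i d_i^2=O(n)$.
\end{enumerate}

\begin{remark}\label{r:G}
Put $L_K:=\sum_{i:\,d_i>K}d_i$. Then $\Delta\le K+L_K$ and $J\le K(\Delta+1)+L_K$. If the
degrees are uniformly integrable, that is, $\lim_{K\to\infty}\limsup_n L_K/n=0$, these
bounds give first $\Delta=o(n)$ and then (G0). In particular, (G1) implies (G0). By
Remark~\ref{r:UI}, (G0) is also automatic when $\mu_\rI=\mu_\rR=0$.
\end{remark}

We choose the matching at the outset, but reveal it gradually. A half-edge has the type
of its vertex, and is \emph{free} until the pair containing it is revealed. Each free
infective half-edge \emph{fires} at rate $\beta$. Its pair is then revealed, and the
vertex of its partner becomes infective if it was susceptible. Each infective vertex
recovers at rate $\rho$. No revealed edge has a susceptible end, so the vertex types
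evolve as the SIR epidemic on the chosen graph. For $G^*$ this is the half-edge process
of \cite{JLW}; for $G$ it is that process conditioned on simplicity, again as in \cite{JLW}.

Let $S_t,I_t,R_t$ be the numbers of vertices of the three types at time $t$, and let
$S_t(k)$ count the susceptible vertices of degree $k$. Let
$X_{\rS,t},X_{\rI,t},X_{\rR,t}$ be the numbers of free half-edges of the three types, and
let $X_t$ be their sum. All half-edges at a susceptible vertex are free, so
$X_{\rS,t}=\sum_k kS_t(k)$. There are only finitely many transitions, and almost surely
the final state has $X_{\rI,\infty}=0$. At negative times, every process is given its
value at time $0$.

\subsection{Results}

For $x\in[0,1]$, define
\begin{gather*}
v_\rS(x):=\alpha_\rS\sum_{k\ge0}p_kx^k,\qquad h_\rS(x):=xv_\rS'(x),\qquad h_X(x):=\mu x^2,\\
h_\rR(x):=\mu_\rR x+\frac{\mu\rho}{\beta}x(1-x),\qquad h_\rI:=h_X-h_\rS-h_\rR,
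\end{gather*}
and let $p_\rI:=h_\rI/h_X$ on $(0,1]$. Since $\lambda>0$, the function $v_\rS$ is strictly
increasing. The limiting equations are
\begin{gather}
\theta_t'=-\beta\theta_t\,p_\rI(\theta_t),\label{e:theta}\\
\hat I_t'=\frac{\beta h_\rI(\theta_t)h_\rS(\theta_t)}{h_X(\theta_t)}-\rho\hat I_t,
\label{e:I}
\end{gather}
and we put $\hat S_t:=v_\rS(\theta_t)$ and $\hat R_t:=1-\hat S_t-\hat I_t$. Both theorems
assert, for a suitable time $T$, that
\begin{equation}\label{e:LLN}
\begin{aligned}
n^{-1}(S,I,R)_{T+t}&\pto(\hat S_t,\hat I_t,\hat R_t),\\
n^{-1}(X_\rS,X_\rI,X_\rR,X)_{T+t}&\pto(h_\rS,h_\rI,h_\rR,h_X)(\theta_t).
\end{aligned}
\end{equation}
We begin with the case of many initially infective half-edges.

\begin{theorem}\label{t:many}
Assume \textup{(D1)--(D6)} and $\mu_\rI>0$. The following hold for the epidemic on $G^*$,
and under \textup{(G0)} for the epidemic on $G$.
\begin{enumerate}
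\item[(a)] The function $h_\rI$ has exactly one zero $\theta_\infty$ in $(0,1)$. It is
negative on $(0,\theta_\infty)$ and positive on $(\theta_\infty,1]$.
\item[(b)] Equation \eqref{e:theta} has exactly one $C^1$ solution
$[0,\infty)\to(\theta_\infty,1]$ with $\theta_0=1$. It decreases to $\theta_\infty$ as
$t\to\infty$.
\item[(c)] Let $\hat I$ be the unique solution of \eqref{e:I} with $\hat I_0=\alpha_\rI$.
Then \eqref{e:LLN} holds with $T=0$, uniformly on $[0,\infty)$.
\item[(d)] $S_\infty/n\pto v_\rS(\theta_\infty)$.
\end{enumerate}
\end{theorem}

When $\mu_\rI=0$, the outcome depends on the basic reproductive ratio
\[
\Rz:=\frac{\beta}{\beta+\rho}\cdot\frac{\alpha_\rS}{\mu}\sum_{k\ge0}k(k-1)p_k\in[0,\infty].
\]
It is finite under (G1), by Fatou's lemma.

\begin{theorem}\label{t:few}
Assume \textup{(D1)--(D6)} and $\mu_\rI=0$. The following hold for the epidemic on $G^*$,
and under \textup{(G0)} for the epidemic on $G$.
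\begin{enumerate}
\item[(i)] If $\Rz\le1$, then $S_0-S_\infty=\op(n)$.
\item[(ii)] Suppose that $\Rz>1$, $\alpha_\rI=0$ and $X_{\rI,0}\ge1$.
\begin{enumerate}
\item[(a)] The function $h_\rI$ has exactly one zero $\theta_\infty$ in $(0,1)$. It is
negative on $(0,\theta_\infty)$ and positive on $(\theta_\infty,1)$.
\item[(b)] Fix $s_0\in(v_\rS(\theta_\infty),\alpha_\rS)$. Equation \eqref{e:theta} has
exactly one $C^1$ solution $\R\to(\theta_\infty,1]$ with $\theta_0=v_\rS^{-1}(s_0)$. It is
non-increasing, with limits $1$ at $-\infty$ and $\theta_\infty$ at $+\infty$. If
$\Rz<\infty$, and so in particular under \textup{(G1)}, then $\theta_t<1$ for all $t$.
\item[(c)] Let $T_0:=\inf\{t\ge0:S_t\le s_0n\}$. There is a constant $\gamma>0$ such that
\begin{equation}\label{e:takeoff}
\P(T_0=\infty)\le\frac1{1+\gamma X_{\rI,0}}+o(1).
\end{equation}
Thus $\liminf_n\P(T_0<\infty)>0$, and $\P(T_0<\infty)\to1$ if $X_{\rI,0}\to\infty$.
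\item[(d)] Equation \eqref{e:I} has exactly one solution on $\R$ that tends to $0$ at
$-\infty$. With this solution and $T=T_0$, \eqref{e:LLN} holds uniformly on $\R$,
conditionally on $T_0<\infty$.
\item[(e)] Conditionally on $T_0<\infty$, we have $S_\infty/n\pto v_\rS(\theta_\infty)$.
\item[(f)] For every $\eps>0$, the probability that $T_0=\infty$ and one of
\[
S_0-S_\infty,\qquad X_{\rS,0}-X_{\rS,\infty},\qquad \sup_tX_{\rI,t},\qquad\sup_t(X_0-X_t)
\]
exceeds $\eps n$ tends to $0$.
\end{enumerate}
\end{enumerate}
\end{theorem}

When $\Rz=\infty$, the solution in (ii)(b) may equal $1$ on a half-line; see
\cite[Example 7.1]{JLW}. This case needs no separate treatment below.

\section{The epidemic and its cumulative pressure}\label{s:pressure}

The \emph{state} of the epidemic consists of the vertex types and the revealed pairs. Let
$\cQ$ be the set of permitted matchings (all of them for $G^*$, the simple ones for $G$)
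that contain the revealed pairs. The rates of firing and recovery depend only on the
state, so the observed history has the same likelihood under every member of $\cQ$. Given
this history, the matching is therefore uniform on $\cQ$.

It follows that the state is a finite Markov chain, in which a free infective half-edge
$x$ fires and has partner $y$ at rate $\beta\pi(x,y)$. Here $\pi(x,y)$ is the proportion
of $\cQ$ in which $x$ is paired with $y$, and $\pi(x,x)=0$. We denote the generator of the
chain by $\cL$. Sums over $y$ below run over all free half-edges.

\subsection{Partners are almost uniform}

Put $D:=1$ for $G^*$ and $D:=2J$ for $G$. In both cases $D=o(n)$. The next lemma is the
only place in the proofs where the two graphs are distinguished.

\begin{lemma}\label{l:switch}
Consider any state, and any free half-edge $x$. If $\psi$ is a function on the free
half-edges with values in an interval of length $\ell$, then
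\begin{equation}\label{e:switch}
\Bigl|X\sum_y\pi(x,y)\psi(y)-\sum_y\psi(y)\Bigr|\le\ell D.
\end{equation}
\end{lemma}

\begin{proof}
We first show that, for every free $y$,
\begin{equation}\label{e:upper}
(X-D)\,\pi(x,y)\le1.
\end{equation}
For $G^*$ this is clear, as $\pi(x,y)=1/(X-1)$ for $y\ne x$. For $G$, let $x$ and $y$ lie
at vertices $u$ and $v$, and take any $\omega\in\cQ$ that pairs them. Let $N(u)$ consist of
$u$ and its neighbours in the graph of $\omega$, and define $N(v)$ likewise. Each of these
sets carries at most $J$ half-edges. Hence there are at least $X-2J$ free half-edges $x'$
such that $x'$ is not at a vertex of $N(u)$, and its partner $y'$ in $\omega$ is not at a
vertex of $N(v)$. Note that $y'$ is free too.

Replace the pairs $xy$ and $x'y'$ by $xx'$ and $yy'$. Neither new edge is a loop or is
parallel to an old edge. They are not parallel to each other, since $u\neq v$ and $x'$ is
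not at $v\in N(u)$. So the new matching lies in $\cQ$. It determines $x'$ and $y'$, as the
partners of $x$ and $y$, and hence also $\omega$. The map from $(\omega,x')$ to the new
matching is thus injective, which gives $\pi(x,y)|\cQ|(X-2J)\le|\cQ|$ and proves
\eqref{e:upper}.

Adding a constant to $\psi$ does not change \eqref{e:switch}, so assume that
$0\le\psi\le\ell$. Write \eqref{e:upper} as $X\pi(x,y)-1\le D\pi(x,y)$, multiply by
$\psi(y)$ and sum over $y$. This gives one half of \eqref{e:switch}. The other half follows
on replacing $\psi$ by $\ell-\psi$.
\end{proof}

\subsection{The state as a function of the pressure}

Define the infection pressure $\Lambda$ and the process $\Theta$ by
\[
\Lambda_t:=\frac{\beta X_{\rI,t}}{X_t},\qquad
\Theta_t:=\exp\Bigl(-\int_0^t\Lambda_s\,ds\Bigr),\qquad t\ge0,
\]
with $\Lambda_t:=0$ if $X_t=0$. Thus $\Theta$ is continuous and non-increasing, and
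$\Theta_0=1$. We shall use the following deterministic bound, which involves neither the
rate $a$ nor a time horizon.

\begin{lemma}\label{l:damp}
Let $a,f,m,y$ be locally bounded measurable functions on $[0,\infty)$ such that $a\ge0$ and
\[
y_t=m_t+\int_0^ta_s(f_s-y_s)\,ds,\qquad t\ge0.
\]
Then $\sup|y|\le\sup|f|+2\sup|m|$.
\end{lemma}

\begin{proof}
The function $z:=y-m$ is absolutely continuous, with $z_0=0$ and $z'+az=a(f-m)$ almost
everywhere. Therefore
\[
z_t=\int_0^ta_s\,e^{-\int_s^ta}\,(f_s-m_s)\,ds.
\]
The weights $a_se^{-\int_s^ta}$ are non-negative and have integral $1-e^{-\int_0^ta}\le1$.
Hence $|z_t|\le\sup|f|+\sup|m|$.
\end{proof}

For a function $Y$ of the state, $M^Y_t:=Y_t-Y_0-\int_0^t(\cL Y)_s\,ds$ is a martingale by
Dynkin's formula. Its quadratic variation is the sum of the squared jumps of $Y$, so Doob's
inequality gives $\E\sup_t(M_t^Y)^2\le4\,\E\sum_t(Y_t-Y_{t-})^2$.

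Let $Y$ be one of $S(k)$, $R$, $X$ and $X_\rR$. A vertex or half-edge enters and leaves the
set counted by $Y$ at most once, so $Y$ has total variation $O(n)$. By (D5) and
Remark~\ref{r:UI}, its jumps are uniformly $o(n)$. The sum of its squared jumps is thus
$o(n^2)$, and
\begin{equation}\label{e:mart}
\sup_{t\ge0}|M_t^Y|=\op(n).
\end{equation}

\begin{lemma}\label{l:state}
We have
\[
\sup_{t\ge0}\,\bigl\|n^{-1}(S,X_\rS,X_\rI,X_\rR,X)_t
-(v_\rS,h_\rS,h_\rI,h_\rR,h_X)(\Theta_t)\bigr\|_\infty\pto0.
\]
\end{lemma}

\begin{proof}
Let $B$ be a set of free half-edges. Apply Lemma~\ref{l:switch} to the indicator of $B$ and
sum over the free infective half-edges $x$. We find that the rate of firings with partner
in $B$ differs from $\Lambda|B|$ by at most $\Lambda D$. Further, each firing uses two free
half-edges, and recoveries increase $X_\rR$ at mean rate $\rho X_\rI=(\rho/\beta)\Lambda X$.
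Hence
\[
|\cL S(k)+k\Lambda S(k)|\le\Lambda D,\qquad \cL X=-2\Lambda X,\qquad
\Bigl|\cL X_\rR+\Lambda X_\rR-\frac\rho\beta\Lambda X\Bigr|\le\Lambda D.
\]
The last two relations show that $W:=X_\rR+(\rho/\beta)X$ satisfies
$|\cL W+\Lambda W|\le\Lambda D$. Also, \eqref{e:mart} holds for $W$ by linearity.

Now let $(Y,j)$ be $(X,2)$, $(W,1)$, or $(S(k),k)$ with $k\ge1$. In each case
$\cL Y=j\Lambda(f-Y)$ for some function $f$ of the state with $|f|\le D$. Since
$(\Theta^j)'=-j\Lambda\Theta^j$, the difference $y_t:=Y_t-Y_0\Theta_t^j$ satisfies
\[
y_t=M_t^Y+\int_0^tj\Lambda_s(f_s-y_s)\,ds.
\]
By Lemma~\ref{l:damp} and \eqref{e:mart}, $\sup_t|y_t|=\op(n)$. Inserting the limits of the
initial values, we obtain
\[
\frac{X_t}n=\mu\Theta_t^2+\op(1),\quad
\frac{W_t}n=\Bigl(\mu_\rR+\frac{\mu\rho}\beta\Bigr)\Theta_t+\op(1),\quad
\frac{S_t(k)}n=\alpha_\rS p_k\Theta_t^k+\op(1),
\]
uniformly in $t$, for each fixed $k$. (This includes $k=0$, as $S_t(0)$ is constant.)

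The first two formulas give the claims for $X$ and $X_\rR=W-(\rho/\beta)X$. Summing the
third with weights $1$ and $k$ gives those for $S$ and $X_\rS$. Indeed, the terms with
$k>K$ contribute an error of at most $\sum_{k>K}k(n_{\rS,k}/n+\alpha_\rS p_k)$, which is
negligible for large $K$ by Remark~\ref{r:UI}. Finally, $X_\rI=X-X_\rS-X_\rR$.
\end{proof}

\section{Proofs of Theorems \ref{t:many} and \ref{t:few}}\label{s:proofs}

Choose $\eps_n\to0$ so slowly that the event
\[
\cE_n:=\Bigl\{\text{the supremum in Lemma~\ref{l:state} is at most $\eps_n$, and }
\sup_t|M_t^R|\le\eps_nn\Bigr\}
\]
has probability tending to $1$. Sections~\ref{ss:end} and~\ref{ss:course} consist of
deterministic arguments on $\cE_n$. In them, $o(1)$ denotes a quantity that is bounded,
uniformly in time, by a deterministic sequence tending to $0$. Statements proved on
$\cE_n\cap\{T_0<\infty\}$ become the conditional statements (d) and (e) of
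Theorem~\ref{t:few}(ii) once we know part (c), since then $\P(\cE_n\mid T_0<\infty)\to1$.
Part (c) is proved in Section~\ref{ss:takeoff}, using only the unconditional part (f).

\subsection{The limiting equation: parts (a) and (b)}\label{ss:ode}

Define
\[
F(x):=\beta x-\rho(1-x)-\frac\beta\mu\bigl(\mu_\rR+v_\rS'(x)\bigr),\qquad 0\le x\le1.
\]
Then $h_\rI(x)=\mu xF(x)/\beta$, and \eqref{e:theta} reads $\theta_t'=-F(\theta_t)$. The
function $F$ is a power series, continuous and concave on $[0,1]$. We have $F(0)<0$ by
(D6), and
\[
F(1)=\beta\mu_\rI/\mu,\qquad F'(1-)=(\beta+\rho)(1-\Rz).
\]

Suppose first that $\mu_\rI=0$ and $\Rz\le1$. Then $F$ is non-decreasing and $F(1)=0$. If
$F$ had a zero $x<1$, it would vanish on $[x,1]$, and hence identically, contrary to
$F(0)<0$. So $F<0$ on $[0,1)$. In this case we set $\theta_\infty:=1$.

In the two other cases, $F$ is positive just to the left of $1$. By concavity it has a
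single zero $\theta_\infty$ in $(0,1)$, with $F<0$ on $[0,\theta_\infty)$ and $F>0$ on
$(\theta_\infty,1)$. This proves part (a) of both theorems.

For part (b), take $\theta_0$ as in the relevant theorem and put
\[
A(x):=\int_x^{\theta_0}\frac{du}{F(u)},\qquad\theta_\infty<x\le1,
\]
allowing $A(1)=-\infty$. The function $A$ is continuous and strictly decreasing. It tends
to $\infty$ as $x\searrow\theta_\infty$, because $F$ is differentiable at that zero. Define
\[
\theta_t:=A^{-1}(t)\quad\text{for }t>A(1),\qquad\theta_t:=1\quad\text{for }t\le A(1).
\]
This function is continuous and non-increasing on $\R$, has limits $1$ and
$\theta_\infty$, and solves \eqref{e:theta} for $t>A(1)$. If $\mu_\rI>0$, then $A(1)=0$ and
we have a $C^1$ solution on $[0,\infty)$. If $\mu_\rI=0$, then $F(1)=0$, so the equation
holds also for $t<A(1)$, and at $t=A(1)$ by continuity of $F(\theta_t)$. If moreover
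$\Rz<\infty$, then $F(x)=O(1-x)$, so $A(1)=-\infty$ and $\theta_t<1$ for all $t$.

Conversely, any solution with values in $(\theta_\infty,1]$ is non-increasing, and
$A(\theta_t)$ has derivative $1$ wherever $F(\theta_t)>0$. If $\mu_\rI>0$, this gives
$A(\theta_t)=t$ for all $t\ge0$. If $\mu_\rI=0$, it gives $A(\theta_t)=t$ on the interval
$\{t:\theta_t<1\}\supseteq[0,\infty)$, whose left endpoint must then be $A(1)$. So the
solution is unique.

\subsection{The end of the epidemic: subcriticality and the final size}\label{ss:end}

We work on $\cE_n$. Since $X_{\rI,t}\ge0$, we have $h_\rI(\Theta_t)\ge-\eps_n$ for all $t$.
Any fixed $x\in(0,\theta_\infty)$ has $h_\rI(x)<0$, so for large $n$ the continuous path
$\Theta$ cannot reach $x$. Therefore
\begin{equation}\label{e:lower}
\theta_\infty-o(1)\le\Theta_\infty\le\Theta_t\le1.
\end{equation}
Since $X_{\rI,\infty}=0$, we also have $h_\rI(\Theta_\infty)=o(1)$. Hence $\Theta_\infty$ is
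within $o(1)$ of a zero of $h_\rI$ in $[\theta_\infty,1]$. Recall that
$S_\infty/n=v_\rS(\Theta_\infty)+o(1)$.

If $\mu_\rI=0$ and $\Rz\le1$, the only such zero is $1$, and Theorem~\ref{t:few}(i) follows.
If $\mu_\rI>0$, the only such zero is $\theta_\infty$, and Theorem~\ref{t:many}(d) follows.

In the supercritical case the zeros are $\theta_\infty$ and $1$, and
$v_\rS(\theta_\infty)<s_0<v_\rS(1)$. As $T_0<\infty$ is equivalent to $S_\infty\le s_0n$, we
obtain
\[
\Theta_\infty=\begin{cases}\theta_\infty+o(1)&\text{if }T_0<\infty,\\
1-o(1)&\text{if }T_0=\infty.\end{cases}
\]
The first line gives part (e) of Theorem~\ref{t:few}(ii). By the second, if $T_0=\infty$
then $\Theta_t=1-o(1)$ for all $t$. The five processes in Lemma~\ref{l:state} then stay
within $o(n)$ of their initial values. Since $X_{\rI,0}=o(n)$, this proves part (f).

\subsection{The course of the epidemic: Theorems \ref{t:many}(c) and \ref{t:few}(ii)(d)}
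\label{ss:course}

If $\mu_\rI>0$, we put $T:=0$ and work on $\cE_n$. In the supercritical case we put
$T:=T_0$ and work on $\cE_n\cap\{T_0<\infty\}$; then $|S_T-s_0n|<1$ for large $n$, and so
$v_\rS(\Theta_T)=s_0+o(1)$. In both cases, therefore,
\[
\Theta_T=\theta_0+o(1),\qquad\Theta_\infty=\theta_\infty+o(1).
\]
By \eqref{e:lower}, $h_X(\Theta_t)$ is bounded away from $0$. So the right derivative of
$\Theta$ satisfies
\begin{equation}\label{e:approx}
\Theta_t'=-\beta\Theta_tX_{\rI,t}/X_t=-F(\Theta_t)+o(1),\qquad t\ge0.
\end{equation}

Fix $x\in(\theta_\infty,1)$. For large $n$ there is a first time $t_x$ at which
$\Theta=x$. Between the times $T$ and $t_x$, in whichever order they occur, $\Theta$ lies
between $\Theta_T$ and $x$, where $F$ is bounded below by a positive constant. By
\eqref{e:approx}, $A(\Theta_t)$ has right derivative $1+o(1)$ on this time interval. Thus
\[
(1+o(1))(t_x-T)=A(x)-A(\Theta_T)=A(x)+o(1).
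\]
It follows that $t_x-T=A(x)+o(1)$, and so $\theta_{t_x-T}=x+o(1)$.

Given $\delta>0$, choose finitely many points $x$ that cut $[\theta_\infty,1]$ into pieces
of length at most $\delta$. The corresponding times $t_x$ cut $\R$ into intervals. On each
interval the non-increasing functions $u\mapsto\Theta_u$ and $u\mapsto\theta_{u-T}$ both
stay within $o(1)$ of the same piece. As $\delta$ is arbitrary,
\[
\sup_{u\in\R}|\Theta_u-\theta_{u-T}|=o(1).
\]
By Lemma~\ref{l:state} and uniform continuity of the limit functions, this proves
\eqref{e:LLN} for all the processes except $I$ and $R$.

By \eqref{e:theta}, equation \eqref{e:I} says that $\hat I'=-\hat S'-\rho\hat I$, or
equivalently $\hat R'=\rho\hat I$. When $\mu_\rI>0$, this linear equation has a unique
solution with $\hat I_0=\alpha_\rI$. In the supercritical case,
\begin{equation}\label{e:Ibound}
\hat I_t:=\int_{-\infty}^te^{-\rho(t-s)}(-\hat S_s')\,ds\in[0,\alpha_\rS-\hat S_t]
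\end{equation}
is a solution that tends to $0$ at $-\infty$. It is the only one, since two solutions
differ by a multiple of $e^{-\rho t}$.

Now put
\[
f_u:=\hat S_{u-T}-S_u/n,\qquad y_u:=R_u/n-\hat R_{u-T},
\]
so that $I_u/n-\hat I_{u-T}=f_u-y_u$. We have just shown that $f_u=o(1)$, and it remains to
show that $y_u=o(1)$. If $\mu_\rI>0$, then $y_0=o(1)$ by (D1). In the supercritical case we
even have $y_u=o(1)$ for all $u\le0$, because for such $u$ both $I_u/n=n_\rI/n=o(1)$ and, by
\eqref{e:Ibound},
\[
0\le\hat I_{u-T}\le\alpha_\rS-n_\rS/n-f_u=o(1).
\]
For $u\ge0$, the relations $\cL R=\rho I$ and $\hat R'=\rho\hat I$ give
\[
y_u=y_0+M_u^R/n+\int_0^u\rho\,(f_s-y_s)\,ds.
\]
Lemma~\ref{l:damp} applies to each path separately, so the randomness of $T$ does not
matter. It yields $\sup_{u\ge0}|y_u|=o(1)$, which completes the proof of \eqref{e:LLN}.

\subsection{The probability of a large outbreak: Theorem \ref{t:few}(ii)(c)}
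\label{ss:takeoff}

For $\gamma>0$ and $k\ge1$, let
\[
\psi_k:=\frac{k-1}{1+\gamma(k-1)}\in[0,1/\gamma],\qquad\text{so that}\qquad
\frac1{1+\gamma(k-1)}=1-\gamma\psi_k.
\]
As $\gamma\searrow0$, the sum $\alpha_\rS\sum_{k\ge1}kp_k\psi_k$ increases to
$\mu(1+\rho/\beta)\Rz$. Since $\Rz>1$, we can fix $\gamma>0$ and $\eps>0$ such that
\begin{equation}\label{e:choice}
\alpha_\rS\sum_{k\ge1}kp_k\psi_k>\mu(1+\rho/\beta)+(1+1/\gamma)\eps.
\end{equation}
Let $k_v$ denote the current number of free half-edges at $v$, and define
\[
\Phi:=\prod_{v\text{ infective}}\frac1{1+\gamma k_v},\qquad
\sigma:=\inf\{t\ge0:X_{\rS,0}-X_{\rS,t}>\eps n\}.
\]
We claim that $\cL\Phi\le0$ before time $\sigma$, provided that $n$ is large.

For a free half-edge $y$, put $\psi(y):=\psi_k$ if $y$ is at a susceptible vertex of degree
$k$, put $\psi(y):=0$ if $y$ is recovered, and put $\psi(y):=-1$ if $y$ is infective. Before
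$\sigma$, at most $\eps n$ susceptible half-edges have been lost, and
$X_\rI\le X_{\rI,0}+\eps n$. Hence, by Lemma~\ref{l:switch}, every free half-edge $x$
satisfies
\[
X\sum_y\pi(x,y)\psi(y)\ge\sum_{k\ge1}kn_{\rS,k}\psi_k-X_{\rI,0}-(1+1/\gamma)(\eps n+D).
\]
Here $X_{\rI,0}$ and $D$ are $o(n)$, and $X_0=\mu n+o(n)$. By \eqref{e:choice} and Fatou's
lemma, the right-hand side is at least $(1+\rho/\beta)X_0$ for large $n$. As $X\le X_0$, we
conclude that
\begin{equation}\label{e:gain}
\sum_y\pi(x,y)\psi(y)\ge1+\rho/\beta.
\end{equation}

The recovery of $v$ multiplies $\Phi$ by $1+\gamma k_v$, so recoveries contribute exactly
$\rho\gamma X_\rI$ to $\cL\Phi/\Phi$. Removing one free half-edge from an infective vertex
multiplies $\Phi$ by at most $1+\gamma$. Infecting a susceptible vertex of degree $k$
multiplies it by $1-\gamma\psi_k$. So a firing with partner $y$, of any type, multiplies
$\Phi$ by at most $(1+\gamma)(1-\gamma\psi(y))$. This includes the creation of a loop, as
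one sees by removing the two half-edges in turn. Using \eqref{e:gain}, we obtain
\[
\frac{\cL\Phi}{\Phi}\le\rho\gamma X_\rI
+\beta X_\rI\Bigl((1+\gamma)\bigl(1-\gamma(1+\rho/\beta)\bigr)-1\Bigr)
=-\gamma^2(\beta+\rho)X_\rI\le0,
\]
as claimed.

Thus $\Phi_{t\wedge\sigma}$ is a supermartingale with values in $[0,1]$. On
$\{\sigma=\infty\}$ its final value is $1$, because $X_{\rI,\infty}=0$. Therefore
\[
\P(\sigma=\infty)\le\Phi_0\le\frac1{1+\gamma X_{\rI,0}}.
\]
By part (f), $\P(T_0=\infty,\ \sigma<\infty)\to0$. This proves \eqref{e:takeoff}, and
completes the proofs of Theorems~\ref{t:many} and~\ref{t:few}. \qed

\section{The assumption on the simple graph}\label{s:example}

By Remark~\ref{r:G}, both theorems hold for $G$ whenever the degrees are uniformly
integrable, with no second moment assumption. However, (D1)--(D6) alone are not enough.

\begin{example}
Let one vertex be recovered and have degree $n-1$. Let all the others have degree $3$,
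with one of them infective and the rest susceptible. Then (D1)--(D6) hold with $p_3=1$,
$\mu_\rR=1$ and $\mu=4$, and $\Rz=\frac32\beta/(\beta+\rho)$. Take $0<\rho<\beta/2$, so that
$\Rz>1$.

In $G$, the recovered vertex is adjacent to every other vertex, and deleting it leaves a
union of cycles. The infection crosses $j$ given consecutive edges with probability at most
$(\beta/(\beta+\rho))^j$, so the expected number of new infections is at most
$2\beta/\rho$. Hence $\P(T_0<\infty)\to0$, and the conclusion of
Theorem~\ref{t:few}(ii)(c) fails for $G$.
\end{example}

\appendix
\section{Summary of notation}\label{a:notation}

\begin{center}
\begin{tabular}{p{4.2cm}p{10.3cm}}
$S,I,R$; $S(k)$ & Vertex counts; susceptible vertices of degree $k$.\\
$X_\rS,X_\rI,X_\rR$; $X$ & Free half-edges by type; their total.\\
$\pi(x,y)$; $D$ & Conditional law of the partner of $x$; the error in Lemma~\ref{l:switch}.\\
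$\Lambda$; $\Theta$ & Infection pressure; $\exp(-\int\Lambda)$.\\
$v_\rS,h_\rS,h_\rI,h_\rR,h_X$ & Limits of $S,X_\rS,X_\rI,X_\rR,X$, divided by $n$, as functions of $\Theta$.\\
$\theta$; $\theta_\infty$; $F$; $A$ & Limit of the shifted $\Theta$; its final value; its speed; its inverse.\\
$T_0$; $\sigma$ & Times at which $S$ reaches $s_0n$, and $X_\rS$ has lost more than $\eps n$.
\end{tabular}
\end{center}

\end{document}
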